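\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\def\BZ{{\mathbb{Z}}}
\def\RD{(\mathrm{RD})}

\begin{document}
\title[Banach rapid decay for free groups]
{Banach rapid decay for length functions on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rapid decay properties $\RD_q$, $1<q\le 2$, of Liao and Yu
are pairwise inequivalent as properties of a group with a proper length
function. Every initial segment of $(1,2]$ is the set of exponents $q$ for
which $\RD_q$ holds, for some proper length function on the free group of
rank 2.
\end{abstract}
\maketitle \setcounter{section}{-1}

\section{Introduction}

In [H] Haagerup proved that on a free group of finite rank, convolution by a
function $f$ supported in a ball of radius $r$ has norm at most
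$P(r)\|f\|_2$ on $\ell^2$, where $P$ is a polynomial. Jolissaint [J] made
this inequality into a property of groups with a length function, called
rapid decay or property RD. In [LY] Liao and Yu introduced its $\ell^q$
analogue $\RD_q$ in order to study the $K$-theory of group Banach algebras. By
a theorem of V.~Lafforgue included in [LY], the property becomes weaker as $q$
decreases. This raises the question whether it depends on $q\in(1,2]$ at all,
and in particular whether $\RD_q$ for $q<2$ implies RD. For amenable groups
all these properties amount to polynomial growth [LY]. The closest earlier
construction is that of Sapir [S], who found groups without RD and without
amenable subgroups of superpolynomial growth. His obstruction is the existence
of small product sets, and it rules out every $\RD_q$ at once. To our
knowledge no example has been published in which two of the properties differ.

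In this paper we show that Lafforgue's implication is the only one. Every set
of exponents which it allows occurs for a proper length function on the free
group of rank 2. In particular, $\RD_q$ can hold for all $q<2$, with
polynomials of one fixed degree, while RD fails. Our length functions are not
word lengths of finite generating sets, and we do not settle the question for
word lengths (see the remark at the end of Section 4).

\medskip

\section{Preliminaries}

\noindent{\bf 1.1.} General references for this subsection are [C, J, LY]. A
length function on a group $G$ with identity $e$ is a map $L:G\to[0,\infty)$
such that $L(e)=0$, $L(a^{-1})=L(a)$ and $L(ab)\le L(a)+L(b)$. It is proper if
all the balls $B(r)=\{a\in G\,|\,L(a)\le r\}$ are finite. Convolution is given
by
$$(f*g)(c)=\sum_{ab=c}f(a)g(b).$$
Let $1<q\le 2$ and put $q'=q/(q-1)$. The pair $(G,L)$ has property $\RD_q$ if
there is a polynomial $P$ such that
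$$\|f*g\|_q\le P(r)\|f\|_q\|g\|_q$$
for all $r$, all $f$ supported in $B(r)$ and all $g\in\ell^q(G)$. It suffices
to test this on non-negative functions of finite support. Property RD is
$\RD_2$. We use the following two results only to identify the possible sets
of exponents and to realize the set $(1,2]$.

\medskip

\noindent(a) (Lafforgue, see [LY, Section 4].) If $(G,L)$ has $\RD_q$ and
$1<q_1<q$, then $(G,L)$ has $\RD_{q_1}$.

\medskip

\noindent(b) (Haagerup [H].) A free group of finite rank with its word length
has RD.

\medskip

Set
$$J(G,L)=\{q\in(1,2]\,|\,(G,L)\text{ has }\RD_q\}.$$
By (a) this is an initial segment of $(1,2]$. That is, it has the form $(1,p]$
with $1\le p\le 2$ (empty if $p=1$), or the form $(1,p)$ with $1<p\le 2$.

\medskip

\noindent{\bf 1.2.} We record three elementary inequalities. The first two
follow from H\"older's inequality, together with $q\le q'$ in the case of (b).

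\medskip

\noindent(a) Let $f,g,h$ be non-negative functions on $G$. Let
$\Omega\subset G\times G$ be a set on which the map $(a,b)\mapsto ab$ is at
most $n$-to-one, $n\ge1$. Then
$$\sum_{(a,b)\in\Omega}f(a)g(b)h(ab)\le n\,\|f\|_q\|g\|_q\|h\|_{q'}.$$

\noindent(b) For non-negative numbers $\lambda_i,\mu_i$ we have
$$\sum_i\lambda_i\mu_i\le
\Big(\sum_i\lambda_i^q\Big)^{1/q}\Big(\sum_i\mu_i^q\Big)^{1/q}.$$

\noindent(c) (Chernoff bounds.) If $Z$ is a binomial random variable with mean
$\mu$ and $\tau\ge0$, then
$$\mathrm{Prob}(Z\ge2\mu+\tau)\le\exp(-\tau),\qquad
\mathrm{Prob}(Z<\mu/2)\le\exp(-\mu/8).$$

\medskip

\section{The free group of rank 2}

From now on $G$ is the free group on two generators $s,t$.

\medskip

\noindent{\bf Theorem 2.1.} For every initial segment $J$ of $(1,2]$ there is
a proper length function $L$ on $G$ such that $J(G,L)=J$. If $2\notin J$, then
$L$ can be chosen integer valued and with the following properties.

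(a) If $q\in(1,2]$ and $q\notin J$, then for every large integer $m$ there is
a non-zero function $f$ supported in $B(m)$ such that
$$\|f*f\|_q\ge 2^{(\sqrt m-5)/q}\,\|f\|_q^2.$$

(b) If $q\in J$, then there is a constant $C$ such that
$$\|f*g\|_q\le C(1+r)^7\|f\|_q\|g\|_q$$
for all $r\ge 0$, all $f$ supported in $B(r)$ and all $g\in\ell^q(G)$.

\medskip

For $J=(1,2]$ we take the word length, by 1.1.(a) and 1.1.(b). So we assume
that $2\notin J$. The function $L$ is constructed in this section. Part (a) is
proved in Section 3 and part (b) in Section 4.

The idea is to give a small length to all words of at most $R$ letters which
follow a sparse graph of density $\delta$. Such a word can be cut in about $R$
places, but two such words fit together only with probability $\delta$. In
$\ell^q$ the two effects combine to the factor $\delta R^{q-1}$.

\medskip

\noindent{\bf The parameters.} Let $p$ be the right endpoint of $J$ as in 1.1
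and put $\theta=p-1$. For an integer $m\ge3$ set
$$\kappa_m=\begin{cases}
\lceil\theta m\rceil&\text{if }J=(1,p],\\
\max\{0,\lfloor\theta m-\sqrt m\rfloor\}&\text{if }J=(1,p),
\end{cases}$$
and
$$R_m=2^m,\qquad D_m=R_m^4,\qquad\delta_m=2^{-\kappa_m},\qquad
d_m=\delta_mD_m/2.$$
Since $0\le\kappa_m\le m$, the number $d_m$ is an integer and
$d_m\ge R_m^3/2$. We have $\delta_mR_m^{q-1}=2^{(q-1)m-\kappa_m}$. Hence, for
$q\in(1,2]$,
\begin{align}
&\sup_m\,\delta_mR_m^{q-1}<\infty&&\text{if }q\in J,\label{in}\\
&\delta_mR_m^{q-1}\ge2^{\sqrt m}\ \text{ for large }m&&\text{if }q\notin J.
\label{out}
\end{align}
When $m$ is fixed we drop it from the notation. Let $V_m=\{1,\dots,D_m\}$.

\medskip

\noindent{\bf Lemma 2.2.} For each $m\ge3$ there is a set
$E_m\subset V_m\times V_m$ such that

\noindent(a) for each $v\in V_m$ there are exactly $d_m$ elements $w$ with
$(v,w)\in E_m$;

\noindent(b) for all non-empty $A,A'\subset V_m$,
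$$|E_m\cap(A\times A')|\le2\delta_m|A||A'|+12m\max\{|A|,|A'|\}.$$

Proof. Choose each ordered pair independently with probability $\delta$. There
are at most $D^{2n}$ pairs of non-empty sets $A,A'$ with
$\max\{|A|,|A'|\}=n$. Since $12m\ge4\ln D$, by 1.2.(c) each of them violates
(b) with probability at most $D^{-4n}$. So (b) fails with probability at most
$\sum_{n\ge1}D^{-2n}<1/2$.

For a given $v$, the number of chosen pairs $(v,w)$ has mean $2d\ge R^3$. The
probability that it is less than $d$ for some $v$ is at most
$R^4\exp(-R^3/8)<1/2$. Thus there is a set satisfying (b) in which every $v$
is the first entry of at least $d$ pairs. We delete pairs until (a) holds.
This preserves (b). \qed

\medskip

Fix such sets $E_m$. An {\it $m$-path} is a sequence $(v_1,\dots,v_l)$ of
pairwise distinct elements of $V_m$ such that $1\le l\le R_m$ and
$(v_i,v_{i+1})\in E_m$ for $1\le i<l$.

\medskip

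\noindent{\bf The length function.} Let $N$ be the normal closure of $s$ in
$G$. It is freely generated by the elements $x_i=t^ist^{-i}$, $i\in\BZ$. We
identify the elements of $N$ with reduced words in the {\it letters}
$x_i^{\pm1}$. Prefixes and subwords always refer to these words, and a subword
consists of consecutive letters. We write $c=a\cdot b$ if $c=ab$ and no letter
cancels in the product.

For $k\in\BZ$ and an $m$-path $(v_1,\dots,v_l)$, we call the word
$$x_{k+v_1}x_{k+v_2}\cdots x_{k+v_l}$$
a {\it positive block of type $(m,k)$}. Its inverse is a {\it negative block}
of the same type.

Give $t$ and $t^{-1}$ the cost 1, and give each block of type $(m,0)$ the cost
$m$. These elements generate $G$, since $x_1$ is one of them. Define $L(a)$ to
be the least total cost of an expression of $a$ as a product of these
generators. Then $L$ is a length function. It is proper, because all costs are
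positive integers and there are only finitely many generators of each cost.

\section{The case $q\notin J$}

In this section $m\ge3$ is fixed and $1<q\le2$.

\medskip

\noindent{\bf Lemma 3.1.} For $1\le l\le R$, the number $M_l$ of $m$-paths
with $l$ terms satisfies
$$\tfrac12Dd^{\,l-1}\le M_l\le Dd^{\,l-1}.$$

Proof. There are $D$ choices for the first term. By Lemma 2.2.(a) there are at
most $d$ and at least $d-R$ choices for each later term. Finally,
$(1-R/d)^R\ge1-R^2/d\ge1-2/R\ge1/2$. \qed

\medskip

\noindent{\bf Lemma 3.2.} There is a non-zero function $f$ supported in $B(m)$
such that
$$\|f*f\|_q^q\ge2^{-5}\,\delta R^{q-1}\,\|f\|_q^{2q}.$$

Proof. Put $f(a)=(Dd^{\,l-1})^{-1/q}$ if $a$ is a positive block of type
$(m,0)$ with $l$ letters, and $f(a)=0$ for all other $a\in G$. By Lemma 3.1,
$\|f\|_q^q\le R$.

Let $c$ be such a block with $n$ letters, where $R/2<n\le R$. It has
$n-1\ge R/2$ factorizations $c=a\cdot b$ with $a,b\ne e$. In each of them $a$
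and $b$ are positive blocks of type $(m,0)$, and
$f(a)f(b)=(D^2d^{\,n-2})^{-1/q}$. There are $R/2$ values of $n$, so Lemma 3.1
gives
$$\|f*f\|_q^q\ge\sum_{R/2<n\le R}\frac{M_n\,(R/2)^q}{D^2d^{\,n-2}}
\ge\Big(\frac R2\Big)^{q+1}\frac{d}{2D}=2^{-q-3}\,\delta R^{q+1}.$$
Since $\|f\|_q^{2q}\le R^2$ and $q\le2$, the assertion follows. \qed

\medskip

Lemma 3.2 and \eqref{out} give Theorem 2.1.(a). As $2^{\sqrt m/q}$ is not
bounded by a polynomial in $m$, the pair $(G,L)$ does not have $\RD_q$ for
$q\notin J$.

\section{The case $q\in J$}

In this section $q\in J$, so $1<q<2$. Until the end of the proof of Theorem
2.1, all functions are non-negative and have finite support. The constants
$C_1,C_2,\dots$ depend only on $q$ and $J$.

Let $r\ge3$ be an integer. An {\it $r$-block} is a block of some type $(m,k)$
with $m\le r$ and $|k|\le r$. Let $W(r)\subset N$ be the set of products of at
most $r$ such blocks, including $e$.

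\medskip

\noindent{\bf Lemma 4.1.} (a) Every $a\in W(r)$ can be written without
cancellation as $a_1\cdot a_2\cdots a_n$, where $n\le r$ and the $a_i$ are
$r$-blocks.

\noindent(b) The set $W(r)$ is closed under taking subwords and inverses, and
$W(r)W(r)\subset W(2r)$.

\noindent(c) A word in $W(r)$ has at most $r2^r$ letters, and any given letter
occurs in it at most $r$ times.

\noindent(d) $B(r)\subset\bigcup_{|k|\le r}t^kW(r)$.

Proof. A non-empty subword of a block is a block of the same type. The reduced
form of a product of two words is a prefix of the first followed by a suffix
of the second. So (a) follows by induction on the number of factors, and (b)
follows from (a) and the definition. An $r$-block has at most $2^r$ letters
and they are pairwise distinct, which gives (c).

For (d), write an element of $B(r)$ as a product of generators of total cost
at most $r$, and move all factors $t^{\pm1}$ to the left. This replaces each
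block of type $(m,0)$ by a block of type $(m,k)$ with $|k|\le r$. There are at
most $r$ blocks, and $m\le r$ for each of them. \qed

\medskip

We first treat products without cancellation. The next lemma is the only place
where \eqref{in} is used.

\medskip

\noindent{\bf Lemma 4.2.} Let $m\ge3$. Let $\xi,\eta$ be functions on $V_m$
with $\|\xi\|_q\le1$ and $\|\eta\|_q\le1$. Let $\zeta$ be a function on $E_m$
such that
$$\sup_v\sum_w\zeta(v,w)^{q'}\le1,\qquad
\sup_w\sum_v\zeta(v,w)^{q'}\le1,\qquad
\sum_{v,w}\zeta(v,w)^{q'}\le R_m.$$
Then
$$\sum_{(v,w)\in E_m}\xi(v)\eta(w)\zeta(v,w)\le C_1m^3.$$

Proof. Divide $V_m$ into the classes $\{v\,|\,2^{-i-1}<\xi(v)^q\le2^{-i}\}$ for
$0\le i<4m$ and the class $\{v\,|\,\xi(v)^q\le1/D\}$. On each non-empty class
$A$ we have $\xi^q\le2/|A|$. Divide $V_m$ in the same way for $\eta$.

Let $A$ and $A'$ be non-empty classes for $\xi$ and $\eta$ respectively, and
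put $n=\min\{|A|,|A'|\}$. The sum of $\zeta^{q'}$ over $E_m\cap(A\times A')$
is at most $\min\{n,R\}$. Let $\Sigma$ be the part of our sum coming from
$A\times A'$. By H\"older's inequality and Lemma 2.2.(b),
\begin{align*}
\Sigma^q&\le\frac{4}{|A||A'|}\,|E_m\cap(A\times A')|\,\min\{n,R\}^{q-1}\\
&\le8\delta R^{q-1}+48m\,n^{q-2}\le8\delta R^{q-1}+48m.
\end{align*}
By \eqref{in}, $\Sigma$ is at most a constant times $m$. There are at most
$(4m+1)^2$ pairs of classes. \qed

\medskip

For functions $f,g$ on $N$ put
$$(f\circ g)(c)=\sum_{c=a\cdot b}f(a)g(b).$$

\noindent{\bf Lemma 4.3.} If $f$ is supported in $W(r)$, then for every $g$ on
$N$,
$$\|f\circ g\|_q\le C_2r^6\|f\|_q\|g\|_q.$$

Proof. Assume $\|f\|_q=\|g\|_q=1$ and let $\|h\|_{q'}=1$. We have to bound
\begin{equation}\label{cuts}
\sum_c\ \sum_{c=a\cdot b}f(a)g(b)h(c).
\end{equation}
For each $c\in N$ let $c^*$ be the longest prefix of $c$ lying in $W(r)$. Fix
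a decomposition of $c^*$ as in Lemma 4.1.(a), and fix a type $(m,k)$ with
$m,|k|\le r$ for each of its blocks. By a {\it cut} of $c$ we mean a
factorization $c=a\cdot b$ in which $a$ is a prefix of $c^*$. Only cuts
contribute to \eqref{cuts}. They are of two kinds.

Case 1: $a$ is the product of the first $j$ blocks of $c^*$, where
$0\le j\le r$. For a given $j$ each $c$ has at most one such cut. By 1.2.(a)
these cuts contribute at most $r+1$ in all.

Case 2: the cut falls between two letters of the $j$-th block of $c^*$. Sort
these cuts into families according to $j$ and to the type $(m,k)$ and the sign
of that block. There are at most $2r^2(2r+1)$ families. Fix one of them.

Suppose first that the sign is positive. For a cut in the family, $a$ ends in
$x_{k+v}$ and $b$ begins with $x_{k+w}$, where $(v,w)\in E_m$. Call $(v,w)$
the label of the cut. The terms of an $m$-path are distinct. Hence, within the
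family, a given $c$ has at most one cut with a given $v$, at most one cut with
a given $w$, and fewer than $R_m$ cuts altogether.

Let $\xi(v)$ be the $\ell^q$ norm of $f$ on the words ending in $x_{k+v}$. Let
$\eta(w)$ be the $\ell^q$ norm of $g$ on the words beginning with $x_{k+w}$.
Let $\zeta(v,w)$ be the $\ell^{q'}$ norm of $h$ on the words having a cut in
the family with label $(v,w)$. By the preceding paragraph, $\xi,\eta,\zeta$
satisfy the hypotheses of Lemma 4.2. By 1.2.(a), the cuts with label $(v,w)$
contribute at most $\xi(v)\eta(w)\zeta(v,w)$. So the family contributes at
most $C_1r^3$.

If the sign is negative, then $a$ ends in $x_{k+w}^{-1}$ and $b$ begins with
$x_{k+v}^{-1}$, where $(v,w)\in E_m$. The same argument applies, with $\xi$
defined from $g$ and $\eta$ from $f$.

Thus \eqref{cuts} is at most $r+1+2C_1r^5(2r+1)$. \qed

\medskip

We now allow cancellation. For $a,b\in N$ let $u(a,b)$ be the longest common
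prefix of $a^{-1}$ and $b$. This is the part which cancels in $ab$. Haagerup
[H] sorts the terms of a convolution by the number of letters of $u(a,b)$.
Here that number takes exponentially many values, so we sort the terms instead
by the position of $u(a,b)$ in the tree of reduced words.

The {\it children} of a word $u$ are the words $u\cdot y$, where $y$ is a
letter. A {\it segment} is a sequence $\sigma=(u_0,\dots,u_n)$, $n\ge0$, in
which each term after the first is a child of the preceding one. Given
functions $f,g$ on $N$, set
$$\varphi(u)=\sum_{u\text{ is a prefix of }a^{-1}}f(a)^q,\qquad
\psi(u)=\sum_{u\text{ is a prefix of }b}g(b)^q.$$

\noindent{\bf Lemma 4.4.} Let $f$ be supported in $W(r)$ and let
$\|h\|_{q'}\le1$. Let $\sigma=(u_0,\dots,u_n)$ be a segment contained in
$W(r)$. Then
$$\sum_{u(a,b)\in\sigma}f(a)g(b)h(ab)\le
C_3r^6\,\varphi(u_0)^{1/q}\psi(u_0)^{1/q}.$$

Proof. Write $u_i=u_{i-1}\cdot y_i$. If a word has the prefix $u_0$, call the
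largest $i$ such that it has the prefix $u_i$ its {\it level}. Let $f_i$ be
the restriction of $f$ to the words $a$ such that $a^{-1}$ has level $i$. Let
$g_j$ be the restriction of $g$ to the words of level $j$. Then
\begin{equation}\label{levels}
\sum_i\|f_i\|_q^q=\varphi(u_0),\qquad\sum_j\|g_j\|_q^q=\psi(u_0).
\end{equation}

Consider a pair with $u(a,b)\in\sigma$ and $f(a)\ne0$. Let $i$ and $j$ be the
levels of $a^{-1}$ and $b$. Write $a=\alpha\cdot u_i^{-1}$ and
$b=u_j\cdot\beta$. Then $u(a,b)=u_{\min\{i,j\}}$, and therefore
\begin{equation}\label{forms}
ab=\begin{cases}
\alpha\cdot\beta&\text{if }i=j,\\
\alpha\cdot y_{i+1}\cdots y_j\cdot\beta&\text{if }i<j,\\
\alpha\cdot y_i^{-1}\cdots y_{j+1}^{-1}\cdot\beta&\text{if }i>j.
\end{cases}
\end{equation}

Case 1: $i=j$. The function $\alpha\mapsto f_i(\alpha u_i^{-1})$ is supported
in $W(r)$ by Lemma 4.1.(b). Apply Lemma 4.3 to this function and to
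$\beta\mapsto g_i(u_i\beta)$. We see that the pairs with a given $i$
contribute at most $C_2r^6\|f_i\|_q\|g_i\|_q$. By 1.2.(b) and \eqref{levels},
the sum over $i$ is at most $C_2r^6\varphi(u_0)^{1/q}\psi(u_0)^{1/q}$.

Case 2: $i<j$. We use the dyadic decomposition of a triangle into rectangles,
familiar from the study of triangular truncation [KP]. For $k,l\ge0$ let
$$I_{k,l}=[\,2l\,2^k,\ (2l+1)2^k),\qquad
I'_{k,l}=[\,(2l+1)2^k,\ (2l+2)2^k).$$
Each pair $0\le i<j\le n$ lies in exactly one rectangle
$I_{k,l}\times I'_{k,l}$; here $k$ is the position of the highest binary digit
in which $i$ and $j$ differ. We have $2^k\le n\le r2^r$ by Lemma 4.1.(c), so
at most $2r$ values of $k$ occur.

Fix a rectangle which occurs and put $z=(2l+1)2^k$, so that $i<z\le j$. By
\eqref{forms}, the word
$$au_z=\alpha\cdot y_{i+1}\cdots y_z$$
is a prefix of $c=ab$ ending in the fixed letter $y_z$. It lies in $W(2r)$,
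because $a,u_z\in W(r)$. Apply Lemma 4.1.(c) to the longest prefix of $c$
lying in $W(2r)$. It shows that $c$ has at most $2r$ prefixes which lie in
$W(2r)$ and end in $y_z$. Since $au_z$ and $c$ determine $a$ and $b$, the map
$(a,b)\mapsto ab$ is at most $2r$-to-one on the pairs belonging to our
rectangle. By 1.2.(a) they contribute at most
$$2r\Big(\sum_{i\in I_{k,l}}\|f_i\|_q^q\Big)^{1/q}
\Big(\sum_{j\in I'_{k,l}}\|g_j\|_q^q\Big)^{1/q}.$$
For a fixed $k$ the intervals are disjoint. We sum over $l$, using 1.2.(b) and
\eqref{levels}, and then over $k$. The total is at most
$4r^2\varphi(u_0)^{1/q}\psi(u_0)^{1/q}$.

Case 3: $i>j$. Use the same rectangles for $(j,i)$, so that $j<z\le i$. Now
$au_{z-1}=\alpha\cdot y_i^{-1}\cdots y_z^{-1}$ is a prefix of $ab$ which lies
in $W(2r)$ and ends in the fixed letter $y_z^{-1}$. The argument of Case 2
gives the same bound. \qed

\medskip

The next proof divides the tree into segments according to mass. This is a
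weighted form of the heavy path decomposition of Sleator and Tarjan [ST].

\medskip

\noindent{\bf Lemma 4.5.} If $f$ is supported in $W(r)$, then for every $g$ on
$N$,
$$\|f*g\|_q\le C_4r^6\|f\|_q\|g\|_q.$$

Proof. Assume $\|f\|_q=\|g\|_q=1$ and let $\|h\|_{q'}=1$. Let $T$ be the set
of all prefixes of the words $a^{-1}$ with $f(a)\ne0$. It is a finite subtree
contained in $W(r)$, and $u(a,b)\in T$ whenever $f(a)\ne0$.

Put $\omega=\varphi+\psi$. Then $0<\omega\le2$ on $T$, and $\omega(u)$ is at
least the sum of the values of $\omega$ at the children of $u$. The tree $T$
is the disjoint union of the sets
$$T_k=\{u\in T\,|\,2^{-k}<\omega(u)\le2^{1-k}\},\qquad k\ge0.$$
An element of $T_k$ has at most one child in $T_k$. So the connected
components of $T_k$ are segments. Denote the first term of a component
$\sigma$ by $u_\sigma$.

If one element of $T_k$ is a prefix of another, then all the words between
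them lie in $T_k$, since $\omega$ is monotone. Hence, for distinct components
$\sigma,\sigma'$ of $T_k$, no word has both $u_\sigma$ and $u_{\sigma'}$ as
prefixes. It follows that $\sum_\sigma\omega(u_\sigma)\le2$, where $\sigma$
runs over the components of $T_k$. Therefore
$$\sum_\sigma\varphi(u_\sigma)^{1/q}\psi(u_\sigma)^{1/q}
\le\sum_\sigma\omega(u_\sigma)^{2/q}\le2\cdot2^{(1-k)(2/q-1)}.$$
Applying Lemma 4.4 to every component of every $T_k$, we obtain
$$\sum_{a,b}f(a)g(b)h(ab)\le2C_3r^6\sum_{k\ge0}2^{(1-k)(2/q-1)}.$$
The series converges because $q<2$. \qed

\medskip

\noindent{\bf Proof of Theorem 2.1.(b).} We may assume that $r\ge3$ is an
integer. Let $f$ be supported in $B(r)$. By Lemma 4.1.(d) we can write
$$f=\sum_{|k|\le r}1_{\{t^k\}}*f_k,$$
where $f_k$ is supported in $W(r)$ and $\|f_k\|_q\le\|f\|_q$. Left convolution
by $f_k$ preserves the space of functions on each coset $Na$, and acts on it
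as it does on $\ell^q(N)$. So the inequality of Lemma 4.5 holds for $f_k$ and
all $g$ on $G$. Left translations are isometries, hence
$$\|f*g\|_q\le(2r+1)\,C_4r^6\,\|f\|_q\|g\|_q.$$
This proves (b). Together with Section 3 it gives $J(G,L)=J$, and completes the
proof of Theorem 2.1. \qed

\medskip

\noindent{\bf Corollary 4.6.} There is a proper length function $L$ on $G$
without RD which has the following property. For each $q\in(1,2)$ there is a
constant $C_q$ such that
$$\|f*g\|_2\le C_q(1+r)^7\|f\|_q\|g\|_2$$
for all $f$ supported in $B(r)$ and all $g\in\ell^2(G)$.

Proof. Take $J=(1,2)$. The transpose of convolution by $f$ is convolution by
$a\mapsto f(a^{-1})$, and $B(r)$ is symmetric. So Theorem 2.1.(b) bounds
convolution by $f$ both on $\ell^q(G)$ and on $\ell^{q'}(G)$ by
$C(1+r)^7\|f\|_q$. Now apply the Riesz--Thorin theorem. \qed

\medskip

\noindent{\bf Remark.} By Lemma 3.1 the ball $B(m)$ has at least $2^{2^m}$
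elements. So $L$ is not the restriction of a word length from any finitely
generated group containing $G$. Theorem 2.1 therefore does not decide whether
a finitely generated group can have $\RD_q$ for its word length, for some
$q<2$, without having RD.

\end{document}
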